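\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}[1]{{\bf(P#1)}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Hamiltonicity of the random geometric graph in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ independent uniform points on the $d$-dimensional sphere and insert the edges between them from shortest to longest. We show that, with probability tending to 1 as $n\to\infty$, the edge that raises the minimum degree to two also creates a Hamilton cycle. The convergence is uniform over all $d\ge2$, so the dimension may depend on $n$ in any way. Results of this kind were known in fixed dimension, and for the usual random graph process, which is the limit $d\to\infty$. Our theorem covers both ends and the whole range in between. It follows that the Koml\'os--Szemer\'edi limit law for Hamiltonicity holds in every dimension $d\geq 2$.
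\end{abstract}

\section{Introduction and statement of result}

Let $X_1,\dots,X_n$ be independent uniform points on the unit sphere $S^d\subseteq\mathbb R^{d+1}$. The \emph{random geometric graph} $G_d(n,r)$ on $V:=\{X_1,\dots,X_n\}$ joins two points when their geodesic distance is at most $r$. For an increasing graph property $\mathcal P$, write $\rho_{n,d}(\mathcal P)$ for the smallest $r$ at which $G_d(n,r)$ has $\mathcal P$. A Hamilton cycle cannot appear while some vertex has degree below two. We prove that, whatever the dimension, nothing else delays it.

\begin{theorem}\label{thm:main}
$\displaystyle\inf_{d\ge2}\Pee\left[\rho_{n,d}(\text{Hamiltonian})=\rho_{n,d}(\text{minimum degree}\ge2)\right]\to1$ as $n\to\infty$.
\end{theorem}

For a cube of fixed dimension the corresponding statement answers a question of Penrose~\cite{Pen}. It is due to Krivelevich and M\"uller~\cite{KM}, and independently to Balogh, Bollob\'as and Walters and to P\'erez-Gim\'enez and Wormald; see~\cite{BBKMW,MPW}. At the other extreme, if $n$ is fixed and $d\to\infty$, the variables $\sqrt d\,\langle X_i,X_j\rangle$, $i<j$, converge to independent Gaussians, so the edges arrive in a uniformly random order. Theorem~\ref{thm:main} therefore contains the hitting time theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Bollob\'as~\cite{Bol}.

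Hu~\cite[Theorem 1.1]{Hu} recently showed that at edge probability $(\ln n+\ln\ln n+x+o(1))/n$ the probability of 2-connectedness tends to $\exp(-e^{-x})$, uniformly over the spheres of dimension at least two. With Theorem~\ref{thm:main} this extends the limit law of Koml\'os and Szemer\'edi~\cite{KS}:

\begin{corollary}
Let $d_n\ge2$ and $r_n\ge0$ be arbitrary, let $p_n$ be the edge probability of $G_{d_n}(n,r_n)$, and put $x_n:=np_n-\ln n-\ln\ln n$. Then
\[
\lim_{n\to\infty}\Pee[G_{d_n}(n,r_n)\text{ is Hamiltonian}]=
\begin{cases}0&\text{if }x_n\to-\infty,\\ \exp(-e^{-x})&\text{if }x_n\to x\in\mathbb R,\\ 1&\text{if }x_n\to+\infty.\end{cases}
\]
\end{corollary}

The spherical model in growing dimension has been studied extensively since the work of Devroye, Gy\"orgy, Lugosi and Udina~\cite{DGLU}, and Perkins~\cite{Per} has asked about its sharp thresholds. Improving on Liu, Mohanty, Schramm and Yang~\cite{LMSY}, Bangachev and Bresler~\cite{BB} sandwiched it between two usual random graphs. Their coupling locates the threshold for Hamiltonicity at $(1+o(1))\ln n/n$ when $d\gg\ln^5n$. The proofs in fixed dimension, starting with the sharp threshold of D\'iaz, Mitsche and P\'erez~\cite{DMP}, dissect the space into cells that induce large cliques. This is impossible once $d$ exceeds a constant multiple of $\ln\ln n$, because a set of diameter $r$ is then typically empty. In the intermediate range, connectivity was treated by David and Feige~\cite{DF} and settled by Hu~\cite{Hu}. For Hamiltonicity we are not aware of an earlier result that gives even the order of the threshold when, say, $d=\Theta(\ln n)$.

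Let us outline the proof. For $d\le c_0\ln\ln n$ we follow the dissection strategy of~\cite{DMP,KM}, using the Brunn--Minkowski inequality to make the estimates uniform in $d$. Most of the work concerns larger $d$, where we have no cliques to rely on, no independent edges to sprinkle, and in general no expansion of large sets. We first prove that sets of any size do expand if they span few edges. Together with rotations, this lets us cover large subgraphs by paths that end in or next to a very sparse random set. We do this in a bounded number of ``layers'', and through the layers the loose ends of further paths can be moved to a sparse set of ``terminals''. Finally we use bridges of the random walk on the sphere to build gadgets that act as optional edges between nearby terminals. These take over the role that cliques play in low dimension.

Rotations go back to P\'osa~\cite{Posa}. Their use in linear forests, in combination with a linking structure, is inspired by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS}; see also~\cite{CDGHMM}. Our gadget is a variant of the absorbers used by Montgomery~\cite{Mon}, and Lemma~\ref{lem:expand} uses the fingerprint idea of Kleitman and Winston~\cite{KW}.

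\section{The proof}

It suffices to treat an arbitrary sequence $d=d(n)\ge2$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to 1. Let $\sigma$ be the uniform probability measure on $S^d$ and $B(x,s)$ the closed cap of radius $s$ about $x$. Put
\[
D:=\ln n+\tfrac12\ln\ln n,\qquad p:=D/n,
\]
and let $r$ and $r_+$ be the radii of caps of measure $p$ and $10p$. We write $B(x):=B(x,r)$, $G:=G_d(n,r)$, $G^+:=G_d(n,r_+)$ and $\rho:=\rho_{n,d}(\text{minimum degree}\ge2)$. Adjacency refers to $G$, and distance to the sphere, unless we say otherwise.

An \emph{$R$-ball} is the set of vertices within $R$ steps of some vertex in $G^+$. A set of vertices is \emph{$(R,m)$-thin} if every $R$-ball contains at most $m$ of them. A \emph{linear forest} is a disjoint union of paths, and its \emph{ends} are its vertices of degree at most one. We use Chernoff's bounds freely. In particular, a binomial variable with mean $o(D)$ exceeds any fixed positive multiple of $D$ with probability $n^{-\omega(1)}$.

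Since $\sigma(B(x,s))$ is proportional to $\int_0^s\sin^{d-1}t\,dt$, for $0\le\lambda\le1$ we have
\begin{equation}\label{eq:caps}
\lambda^d\le\frac{\sigma(B(x,\lambda s))}{\sigma(B(x,s))}\le(\pi\lambda/2)^d,
\end{equation}
the lower bound for $s\le\pi$ and the upper bound for $s\le\pi/2$. Hence $r_+\le5r$ and $r\le\pi p^{1/d}$. By the usual reflection argument, the measure of the intersection of two caps of given radii is nonincreasing in the distance between their centres. Also $\sigma(B(y)\setminus B(x))$ satisfies the triangle inequality, and equals $p$ at distance $2r$. Therefore
\begin{equation}\label{eq:union}
\sigma(B(x)\cup B(y))\ge\Big(1+\frac s{3r}\Big)p\qquad\text{if } s\le\min(r,\dist(x,y)).
\end{equation}

Let $V_0$ consist of the first $\lceil0.999n\rceil$ points. A vertex is \emph{low} if it has fewer than $\gamma|V_0|p$ neighbours in $V_0$. By~\eqref{eq:union} we can fix the absolute constant $0<\gamma<1/10$ so that, given the positions of $x$, $y$ and boundedly many other points,
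\begin{equation}\label{eq:twolow}
\Pee[x\text{ and }y\text{ are both low}]\le n^{-1.001}\qquad\text{if }\dist(x,y)\ge r/100.
\end{equation}
We need the following properties in all dimensions.
\begin{enumerate}
\item[\pp1] We have $r<\rho\le r_+$, all degrees of $G^+$ lie in $[D,30D]$, and every point of $S^d$ is within distance $3r$ of a vertex.
\item[\pp2] Every set of at least two vertices with diameter at most $r/100$ has at least two neighbours outside itself.
\item[\pp3] Any two low vertices in a common $R$-ball are at distance less than $r/100$.
\end{enumerate}

\begin{proposition}\label{prop:P}
For every fixed $R$, properties \pp1--\pp3 hold w.h.p.
\end{proposition}

\begin{proposition}\label{prop:low}
There is $c_0>0$ such that $G_d(n,\rho)$ is w.h.p.\ Hamiltonian if $2\le d\le c_0\ln\ln n$.
\end{proposition}

\begin{proposition}\label{prop:high}
For every $c_0>0$, the graph $G_d(n,\rho)$ is w.h.p.\ Hamiltonian if $d\ge c_0\ln\ln n$.
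\end{proposition}

The last two propositions together give Theorem~\ref{thm:main}. We prove the first two here and the third in Section~\ref{sec:high}.

\begin{proof}[Proof of Proposition~\ref{prop:P}]
The degree bounds follow from Chernoff's inequality, and they give $\rho\le r_+$. A maximal family of disjoint caps of radius $r$ has at most $1/p$ members, and each is empty with probability at most $e^{-D}=o(p)$. This gives the last part of \pp1.

To see that $\rho>r$, let $N$ count the vertices of degree one in $G$, so that $\Ee N\sim nDe^{-D}\to\infty$. We split $\Ee N(N-1)$ according to the position of the pair $x,y$. Nonadjacent pairs with $\sigma(B(x)\cap B(y))\le p/D^2$ contribute at most $(1+o(1))(\Ee N)^2$. Since $\int\sigma(B(x)\cap B(y))\,d\sigma(y)=p^2$, the other positions of $y$ have measure at most $2D^2p$. By~\eqref{eq:union}, those at distance at least $r/100$ from $x$ contribute $nD^{O(1)}e^{-(1+1/300)D}=o(1)$. The rest contribute $O(n^2pe^{-D})=O(\Ee N)$. Chebyshev's inequality gives $N>0$ w.h.p.

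For \pp2 we use a standard argument, which also appears in~\cite{Hu}. Let $x,y$ realize the diameter $s$ of an offending set. Then $(B(x)\cup B(y))\setminus B(x,s)$ contains at most one vertex. By~\eqref{eq:caps} and~\eqref{eq:union} this region has measure at least $(1+s/4r)p$, so for given $x,y$ the probability is $O(D)e^{-D-Ds/4r}$. For two random points and $\lambda\le1/100$ we have $\Pee[s\le\lambda r]\le3\lambda^2p$. So the expected number of such pairs is $O(n^2De^{-D}\cdot p/D^2)=O(ne^{-D})=o(1)$.

Finally, the expected number of paths of length at most $2R$ in $G^+$ is $nD^{O(1)}$, so \pp3 follows from~\eqref{eq:twolow}.
\end{proof}

Suppose that \pp1--\pp3 hold. The low vertices then fall into \emph{low cliques} of diameter less than $r/100$, and no $R$-ball meets two of these. In particular the $G^+$-neighbours of a low clique that lie outside it are not low.

If a low clique $Q$ has at least two vertices, then two disjoint edges $xq$, $q'x'$ of $G_d(n,\rho)$ leave it, where $q,q'\in Q$. Otherwise, by K\"onig's theorem, one vertex $z$ meets all edges leaving $Q$. Then $Q\setminus\{z\}$ has at most one outside neighbour, contrary to \pp2 or to the minimum degree condition. If $Q=\{q\}$, we put $q'=q$ and let $x,x'$ be two neighbours of $q$ in $G_d(n,\rho)$. We call $x,q,q',x'$ the \emph{protected} vertices of $Q$. Any subset of $Q$ containing $q$ and $q'$ is the interior of an $xx'$-path in $G_d(n,\rho)$, which we call a \emph{crossing} of $Q$.

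In both ranges of $d$ the cycle will be closed by the next lemma.

\begin{lemma}\label{lem:blocks}
Let $F$ be a spanning linear forest of a graph $H$. Suppose that all ends of $F$ lie in some disjoint cliques, called blocks, which are the nodes of a tree with at least one edge. Suppose also that adjacent blocks are completely joined, and that a block of degree $j$ contains at least $2j$ ends. Then $F$ extends to a Hamilton cycle by adding edges inside blocks and between adjacent blocks.
\end{lemma}

\begin{proof}
Give each vertex $v$ exactly $2-\deg_F(v)$ half-edges. Their total number is even. Across each edge of the tree form one pair of half-edges if the number on either side of that edge is odd, and two pairs if it is even. An even number remains in each block, and we pair these up. With $F$ this gives a 2-regular multigraph.

Suppose that half-edges $a,a'$ in the same block lie on different cycles, and let $b,b'$ be their partners. Replacing $ab,a'b'$ by $ab',a'b$ merges the two cycles and preserves the number of pairs between any two blocks. When no such move remains, the ends in each block lie on a single cycle. Every edge of the tree is crossed, so there is only one cycle.
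\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Fix $0<\zeta<1$ such that a set of measure at most $\zeta^2p$ contains more than $\gamma D/10$ vertices with probability at most $n^{-3}$. Put $\eta:=\zeta/100$ and let $\Lambda=\Lambda(\zeta)$ be a large integer. The \emph{cells} are the Voronoi cells of a maximal $\eta r$-separated set of \emph{centres}. Each has diameter at most $2\eta r$ and measure at least $(\eta/2)^dp$. If $c_0$ is small enough, there are at most $n$ cells, and at most $D^{1/4}$ of them meet any cap of radius $2\Lambda r$.

A cell is \emph{dense} if it contains at least $\sqrt D$ vertices, and \emph{sparse} otherwise. Two dense cells are adjacent if their union has diameter at most $r$. A union bound over at most $n2^{D^{1/4}}$ families of cells shows that w.h.p., for every centre $z$, the following hold among the cells meeting $B(z,2\Lambda r)$:
\begin{enumerate}
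\item[(a)] the sparse cells have total measure at most $(1+\eta)p$;
\item[(b)] every union of cells of measure at most $\zeta^2p$ contains at most $\gamma D/10$ vertices.
\end{enumerate}

\begin{claim}
Split the components of the graph of dense cells into two groups, with unions $A$ and $A'$. For every centre $z$, one of $A,A'$ has measure at most $\zeta^2p$ in $B(z,10r)$.
\end{claim}

\begin{proof}
Suppose not. Project $B(z,2\Lambda r)$ to the tangent space at $z$, take $r$ as the unit of length, and normalize volume so that the unit ball has volume 1. As $dr^2\to0$, lengths and volumes agree with $\dist/r$ and $\sigma/p$ up to factors $1+o(1)$. In particular $A$ and $A'$ are more than $1-5\eta$ apart.

Let $\alpha(t)^d$ be the volume of the part of $A$ within distance $t$ of $z$, so that $\alpha(10)\ge\zeta/2$. The $(1-5\eta)$-neighbourhood of this part is covered by $A$ and by sparse cells. For $10\le t<\Lambda$, the Brunn--Minkowski inequality and (a) give
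\[
\alpha(t)+1-5\eta\le\big(\alpha(t+1)^d+1+2\eta\big)^{1/d}\le\big(\alpha(t+1)^2+1+2\eta\big)^{1/2}.
\]
Hence $\alpha(t+1)^2\ge\alpha(t)^2+\alpha(t)$, and so $\alpha(t+1)\ge\alpha(t)+\zeta/6$. Thus $\alpha(\Lambda)\ge\alpha_0:=(\Lambda-10)\zeta/6$, and the same holds for $A'$.

Choose independent uniform points of $A$ and $A'$ within distance $\Lambda$ of $z$, and divide the segment between them into $4\Lambda$ equal parts. Some division point lies in a sparse cell. Each division point has density at most $(2/\alpha_0)^d$, as we see by conditioning on the farther endpoint. By (a) we get $1\le8\Lambda(2/\alpha_0)^d$, which is false for all $d\geq2$ if $\Lambda$ is large.
\end{proof}

The dense cells fill measure at least $70p$ in $B(z,9r)$. So the claim shows that a single component contains all but $\zeta^2p$ of their measure in $B(z,10r)$, and that this component is the same for the centres of two touching cells. It is therefore one component $\mathcal K$ for all $z$. Let $V^*$ be the set of vertices in its cells. By (b), every vertex that is not low has at least $\gamma|V_0|p-\gamma D/10-D^{3/4}\ge\gamma D/2$ neighbours in $V^*$.

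For each low clique $Q$ take a crossing whose interior consists of $q$, $q'$ and $Q\setminus V^*$. For each cell outside $\mathcal K$ take a path through its remaining vertices, if there are any. No end of these paths is low, and only $O(D^{1/4})$ of the ends lie in any cap of radius $2r$. We can thus greedily extend all the paths, at both ends, by distinct unprotected vertices of $V^*$. Add the unused vertices of $V^*$ as trivial paths. The result is a spanning linear forest with all its ends in $V^*$, and with at least $\sqrt D-4$ ends in each cell of $\mathcal K$. A spanning tree of $\mathcal K$ has maximum degree at most $D^{1/4}$, so Lemma~\ref{lem:blocks} applies.
\end{proof}

\section{Higher dimensions}\label{sec:high}

Throughout this section $d\ge c_0\ln\ln n$. By \pp1, an $R$-ball has at most $D^{R+1}$ vertices for each fixed $R$.

Fix $\eps>0$ and put $\beta:=\gamma\eps/2$. A \emph{class} is a set $U\subseteq V$ of at least $\eps n$ points with prescribed indices. A vertex is \emph{$U$-poor} if it has fewer than $\gamma|U|p$ neighbours in $U$. So low means $V_0$-poor, and a vertex that is not $U$-poor has at least $2\beta D$ neighbours in $U$. A \emph{$b$-sample} consists of $2\lceil n/D^b\rceil$ vertices whose indices are drawn uniformly with repetition, independently of the points. A $b$-sample is w.h.p.\ $(b-1,o(D))$-thin.

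We state five lemmas and deduce Proposition~\ref{prop:high} before proving them. The constants $c,h,R$ that they provide do not depend on $\eps$.

\begin{lemma}\label{lem:poor}
Let $U$ be a class. For every fixed $R$, the set of $U$-poor vertices is w.h.p.\ $(R,o(D))$-thin. If $O(n)$ subsets of $V\setminus U$, each of size $D^{O(1)}$, are chosen without looking at $U$, then w.h.p.\ each contains $o(D)$ vertices that are $U$-poor.
\end{lemma}

\begin{lemma}\label{lem:sparse}
For every $a\ge1$ there are $0<c<1$ and $R$ such that w.h.p.\ there is a $(2,o(D))$-thin set $Z$ with the following property: every $(R,D^a)$-thin set $Y\subseteq V\setminus Z$ spans at most $D^{1-c}|Y|$ edges. In particular, every $(R,D^a)$-thin set $Y\subseteq V$ spans $o(D)|Y|$ edges.
\end{lemma}

\begin{lemma}\label{lem:brooms}
For every $a\ge1$ there are $h$ and $R$ such that the following holds w.h.p.\ for each fixed $q$. Let $X,C\subseteq V$ be disjoint, let $X$ be $(R,D^a)$-thin, and let every vertex of $X\cup C$ have at least $\beta D$ neighbours in $C$. Then $G[C]$ contains pairwise disjoint rooted trees, $q$ for each $x\in X$, such that the trees of $x$ have their roots adjacent to $x$ and each has at least $D^a$ leaves, all at depth $h-1$.
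\end{lemma}

We call these trees \emph{brooms} at $x$.

\begin{lemma}\label{lem:link}
Let $U$ be a class and $D^4\le\ell\le2D^4$. Without looking at $U$, choose pairwise disjoint sets $S_i,S_i'\subseteq V\setminus U$ $(i\in I)$ of size $\lceil D^{30}\rceil$, such that each $S_i\cup S_i'$ has diameter at most $Dr$. Then w.h.p.\ there are pairwise disjoint paths of length $\ell$, one from $S_i$ to $S_i'$ for each $i$, with their interiors in $U$.
\end{lemma}

\begin{lemma}\label{lem:forest}
Let $U$ be a class and $\Theta$ a $b$-sample, with $b\geq3$ fixed. Choose $C\subseteq V$ without looking at $\Theta$, such that w.h.p.\ no vertex of $C$ is $U$-poor and each has $o(D)$ neighbours in $U\setminus C$. Then w.h.p.\ we can select one neighbour of each vertex of $\Theta\cap C$ so that $G[C]$ has a spanning linear forest in which every end lies in $\Theta$ or is selected. In particular its ends are $(b-2,o(D))$-thin.
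\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Take $h_2,R_2$ from Lemma~\ref{lem:brooms} with $a=30$, and $h_1,R_1$ from the same lemma with $a=R_2+33$. Put $b:=R_1+R_2+h_1+3$. Take $c$ and $Z$ from Lemma~\ref{lem:sparse} with $a=b+5$, and put $K:=\lceil2(b+3)/c\rceil$. Split $V\setminus V_0$ as equally as possible into classes
\[
W_1,\dots,W_K,\quad A_0,A_1,A_2,A_3,\quad U_1,U_2,
\]
and let $\eps:=10^{-4}/(K+6)$.

We first expose the \emph{early} classes $W_1,\dots,W_K,A_0,A_1,A_2$, and then $U_1,A_3,U_2,V_0$ in this order. The blocks, brooms and connecting paths below are picked by fixed rules that look only at what has been exposed and at our auxiliary random choices. Their existence may be deduced from properties of the whole graph, but the choices do not depend on unexposed points. All statements below hold w.h.p.

A vertex is \emph{good} if it is not poor for any early class. For an early class $U$ let $U^\circ$ be its set of good vertices, and let $A_3^\circ$ consist of the vertices of $A_3$ that are not $A_3$-poor. For each of these classes $U$, Lemma~\ref{lem:poor} shows that a vertex which is not $U$-poor has at least $\beta D$ neighbours in $U^\circ$.

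\step{Terminals and layers.}
Let $\Theta_1,\Theta_2$ be independent $b$-samples and put $W^\circ:=\bigcup_iW_i^\circ$. A \emph{terminal} is a vertex of $W^\circ$ that is equal or adjacent to a vertex of $(\Theta_1\cup\Theta_2)\cap W^\circ$. The terminals are $(b-2,D^2)$-thin, and they are determined by the samples and the early classes.

The \emph{layer} $C_i$ consists of the unprotected vertices of $W_i^\circ$. Lemma~\ref{lem:forest}, applied with $\Theta_1$, gives a spanning linear forest $F_i$ of $G[C_i]$ whose ends are terminals and are $(1,o(D))$-thin. Direct each of its paths. These forests depend on all the points but not on $\Theta_2$, and they play no part in the choice of blocks, brooms and connecting paths.

A \emph{route} from $x$ is a sequence $x=x_0,w_1,x_1,\dots,w_K,x_K$ in which $w_i\in C_i$ is adjacent to $x_{i-1}$, and $x_i$ is the predecessor of $w_i$ in $F_i$. It \emph{avoids} $Y$ if none of its entries after $x_0$ lies in $Y$.

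\begin{claim}\label{clm:route}
For every good vertex $x$ and every set $Y$ of at most $\beta D/5$ vertices, some route from $x$ avoids $Y$ and finishes at a terminal.
\end{claim}

\begin{proof}
Let $S_i$ be the set of possible $x_i$ in initial parts of routes from $x$ that avoid $Y\cup Z$. In each layer, every good vertex has at least $\beta D-2|Y|-o(D)\ge\beta D/2$ neighbours $w\notin Y\cup Z$ that have a predecessor outside $Y\cup Z$. So $|S_1|\ge\beta D/2$.

Let $S\subseteq S_i$ have size at most $\lceil D^{b+3}\rceil$. Together with these neighbours in $C_{i+1}$, it forms a set of at most $D^{b+5}$ vertices outside $Z$ that spans at least $\beta D|S|/2$ edges. Lemma~\ref{lem:sparse} gives $|S_{i+1}|\ge D^{c/2}|S|$. Hence $|S_K|\ge D^{b+3}$, and $\Theta_2$ misses $S_K$ with probability at most $e^{-D^3}$. There are at most $e^{D^2}$ choices of $(x,Y)$.
\end{proof}

\step{Blocks.}
By \pp1 and Lemma~\ref{lem:poor}, every point of $S^d$ is within distance $8r$ of a good vertex. By the claim it is within distance $(2K+8)r$ of a terminal. Joining terminals at distance at most $3(2K+8)r$ therefore gives a connected graph. The cube of a connected graph has a Hamilton path~\cite{Sek}, so the terminals can be ordered with consecutive ones at distance $O(r)$.

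Using the roots of brooms, give each terminal eight private neighbours in $A_0^\circ$, its \emph{helpers}. A terminal and its helpers form a \emph{block}. The union of the blocks is $(b-3,9D^2)$-thin. A \emph{virtual edge} is a pair of vertices in the same block or in consecutive blocks. Each vertex lies in at most 26 virtual edges. We list them as $e_1,e_2,\dots$, in order of the first block that they meet.

\begin{claim}\label{clm:absorber}
There is a path $P$ in $G$, without protected vertices, whose ends are helpers and whose interior lies in $A_1\cup A_2\cup A_3\cup U_1\cup U_2$, with the following property. The interior of $P$ contains disjoint subpaths $P_e$, one for each virtual edge $e=xy$, such that $V(P_e)$ can be partitioned into the interior of an $xy$-path and a path with the same ends as $P_e$.
\end{claim}

\begin{proof}
We build everything five times, since the protected vertices are not yet known. By Lemma~\ref{lem:brooms} we can give each virtual edge $xy$ five pairs of brooms in $A_1^\circ$, each pair consisting of a broom at $x$ and a broom at $y$. They are all disjoint and each has at least $D^{R_2+33}$ leaves. Take $M:=\lceil D^{R_2+2}\rceil$ disjoint sets of $\lceil D^{30}\rceil$ leaves from each broom, and choose $\ell\in[D^4,2D^4]$ with $\ell+2h_1\equiv1\pmod4$. Expose $U_1$. Lemma~\ref{lem:link} joins each pair of brooms by $M$ paths of length $\ell$, all of them disjoint.

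Expose $A_3$. By Lemma~\ref{lem:poor}, at least half of the $M$ paths of each pair contain no $A_3$-poor vertex. Choose one of these uniformly, independently for different pairs, and extend it through the brooms to a path
\[
x,z_1,z_2,\dots,z_{4m},y.
\]
We call this a \emph{spine} of $xy$, with \emph{entry} $z_2$ and \emph{exit} $z_{4m-1}$. The number of chosen paths meeting a given $R_2$-ball is a sum of independent indicators with mean at most $2D^{R_2+1}/M\le1$. So it is at most $D$ for all $R_2$-balls. The parts of spines inside brooms contribute $O(D^2)$ vertices to each $R_2$-ball. Hence the union of all spines is $(R_2,D^6)$-thin.

We declare the following pairs to be \emph{required}:
\begin{itemize}
\item the pairs $z_{2i-1},z_{2i+2}$ with $1\le i<2m$, in every spine;
\item the exit of any spine of $e_j$ together with the entry of any spine of $e_{j+1}$;
\item any helper of the first block together with the entry of any spine of $e_1$, and any helper of the last block together with the exit of any spine of the last virtual edge.
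\end{itemize}
Each required pair is at distance $O(r)$, and each vertex is in boundedly many of them. Give each required pair five pairs of brooms with at least $D^{30}$ leaves each, using $A_3^\circ$ for vertices of $U_1$ and $A_2^\circ$ for the other vertices, which are good. Expose $U_2$ and apply Lemma~\ref{lem:link}. Each required pair is now joined by five paths, and all their interiors are disjoint subsets of $A_2\cup A_3\cup U_2$.

Consider the following $O(n)$ sets of size $D^{O(1)}$: each block, the union of the five spines of each virtual edge, and the union of the five paths of each required pair. They were chosen without looking at $V_0$. By~\eqref{eq:twolow}, the closed $G^+$-neighbourhood of any one of them contains two low vertices at distance at least $r/100$ with probability at most $D^{O(1)}n^{-1.001}$. So each of these sets contains at most four protected vertices. We can therefore select a spine for each virtual edge, and a path for each required pair, with unprotected interiors. Moreover,
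\begin{equation}\label{eq:helpers}
\text{every block contains at least four unprotected helpers.}
\end{equation}

Write $\sim$ for the selected path of a required pair. For the selected spine of $e=xy$ put
\[
P_e:=z_2z_1\sim z_4z_3\sim z_6z_5\sim\dots\sim z_{4m}z_{4m-1}.
\]
The partition of its vertices is given by the two paths
\[
xz_1\sim z_4z_5\sim z_8z_9\sim\dots\sim z_{4m}y\qquad\text{and}\qquad z_2z_3\sim z_6z_7\sim\dots\sim z_{4m-2}z_{4m-1}.
\]
We obtain $P$ by joining $P_{e_1},P_{e_2},\dots$ in order with selected paths, starting at an unprotected helper of the first block and finishing at one of the last block.
\end{proof}

\step{Covering the remaining vertices.}
Let $V'$ be what remains of $V$ after removing $P$, the layers and the unprotected helpers. It contains $V_0$ and all protected vertices. For each low clique $Q$ take a crossing with interior $Q\cap V'$. Regard every other vertex of $V'$ that is not good as a trivial path. No end of these paths is low. By Lemma~\ref{lem:poor} we can greedily extend them at both ends by distinct vertices of $V_0$ that are good, unprotected and not low. The vertices of the extended paths are $(R,o(D))$-thin for each fixed $R$.

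Apply Lemma~\ref{lem:forest} to the rest of $V'$, with $U=V_0$ and a new $(4K+2)$-sample. Altogether we get a linear forest $F_0$ in $G_d(n,\rho)$ that spans $V'$, and whose ends are good and $(4K,o(D))$-thin. Direct each of its paths.

Now choose, one at a time, $2-\deg_{F_0}(x)$ routes from each end $x$ of $F_0$ to terminals, all disjoint inside the layers. Claim~\ref{clm:route} allows this, because earlier routes use only $o(D)$ vertices in the $2K$-ball about $x$. In $F_0\cup F_1\cup\dots\cup F_K$, for every route and every $i$, replace the arc $x_i\to w_i$ by $x_{i-1}\to w_i$. Each route raises the degree of $x_0$ by one, lowers that of the terminal $x_K$ by one, and preserves all other degrees.

No cycle is created. Indeed, all in-degrees remain at most one, so any cycle would be a directed cycle. But each new arc leads from a vertex of some $F_{i-1}$ to a vertex of $F_i$, and each old arc lies within one $F_i$.

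Add $P$, and add the other unprotected helpers as trivial paths. We now have a spanning linear forest of $G_d(n,\rho)$ with all its ends in blocks. By~\eqref{eq:helpers} and Lemma~\ref{lem:blocks}, it can be completed to a Hamilton cycle by adding virtual edges. For each added edge $e$, replace $e$ and $P_e$ by the two paths from Claim~\ref{clm:absorber}. This gives a Hamilton cycle of $G_d(n,\rho)$.
\end{proof}

It remains to prove the five lemmas. The geometry enters through the random walk that moves from $x$ to a uniform point of $B(x)$. Let $T$ be its transition operator on $L^2(\sigma)$, let $T_h(x,y)$ be its $h$-step density, and put $u_h:=T_h(x,x)$.

A nonnegative nonincreasing function of the distance from a point is a mixture of indicators of caps. So the monotonicity of cap intersections shows, by induction, that $T_h(x,y)$ is nonincreasing in $\dist(x,y)$. Hence $T_h\le u_h$ and
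\[
1/p=u_1=u_2\ge u_3\ge\dots\ge1.
\]
The sequence $u_2,u_4,\dots$ is log-convex, since $u_{2h}$ is the trace of $T^{2h}$. For even $h,h'\ge k\geq2$ with $k$ even, it follows that
\begin{equation}\label{eq:convex}
u_hu_{h'}\le u_ku_{h+h'-k}\qquad\text{and}\qquad u_h/u_{h+2}\le n^{2/h}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\ell\ge D^4$. The following hold for large $n$.
\begin{enumerate}
\item[(i)] We have $pu_3=o(1)$, and for every $A$ there is an even constant $k$ with $pu_k\le D^{-A}$.
\item[(ii)] $\langle f,Tf\rangle\ge-d^{-1/2}\|f\|_2^2$ for all $f\in L^2(\sigma)$.
\item[(iii)] $T_\ell(x,y)\ge u_\ell/2$ whenever $\dist(x,y)\le Dr$.
\item[(iv)] If $k$ is an even constant and $h_1\ge\dots\ge h_s\ge1$ have sum at least $\ell-4$, then
\[
u_{h_1}\prod_{j\ge2:\ h_j\ge k}\frac{u_{h_j}}{u_k}\le2^su_\ell.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $pu_3$ is the probability that two independent uniform points of $B(x)$ are within distance $r$. Put $\tau:=\cos r>0$, and let $t,t'$ be their inner products with $x$. These have the log-concave density proportional to $f(t)=(1-t^2)^{(d-2)/2}$ on $[\tau,1]$. Hence
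\[
\Pee[t>\tau^{2/3}]\le f(\tau^{2/3})/f(\tau)\le(1-\tau^2/3)^{(d-2)/2}.
\]
The inner product of the two points is $tt'+\xi\sqrt{(1-t^2)(1-t'^2)}$, where $\xi$ is a coordinate of a uniform point of $S^{d-1}$. If $t,t'\le\tau^{2/3}$, it can reach $\tau$ only when $\xi\ge(\tau-\tau^{4/3})/(1-\tau^2)\ge\tau/6$. This has probability at most $e^{-d\tau^2/72}$. If $\tau\le1/4$, integrating over $[\tau,\tau+d^{-1/2}]$ gives $p=\Omega(e^{-(\tau\sqrt d+1)^2})$, and so $d\tau^2=\Omega(\ln n)$. In all cases $pu_3\le e^{-\Omega(\min(d,\ln n))}$. This proves the first assertion, and the second when $d\ge C\ln\ln n$ for a suitable $C=C(A)$.

If $d\le C\ln\ln n$, then $dr^2\to0$. Projection to the tangent space gives $pu_k\le(1+o(1))\vol(\mathbb B)g^{*k}(0)$, where $g$ is the uniform density on the unit ball $\mathbb B$ of $\mathbb R^d$. By Stirling's formula, $\vol(\mathbb B)\le(2\pi e/d)^{d/2}$, and $g$ is at most $O(\sqrt d)$ times the centred Gaussian density with covariance $I/d$. So $pu_k\le O(\sqrt d)^k(e/k)^{d/2}$. As $d\ge c_0\ln\ln n$, this is at most $D^{-A}$ for a large constant $k$.

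(ii) By the Funk--Hecke formula, the eigenvalue of $T$ on spherical harmonics of degree $j\ge1$ is a weighted average over $[0,r]\subseteq[0,\pi/2]$ of the zonal function $y(\theta)$. This function satisfies
\[
y''+(d-1)\cot\theta\,y'+\lambda y=0,\qquad y(0)=1,\qquad \lambda=j(j+d-1),
\]
and so $y''(0)=-\lambda/d$. By the addition formula, $y(\dist(x,z))=\langle\Phi(x),\Phi(z)\rangle$ for a smooth map $\Phi$ whose values are unit vectors. Along a geodesic $\Phi$ has speed $\sqrt{-y''(0)}$, so $|y'|\le\sqrt{\lambda/d}$. The differential equation shows that $y^2+y'^2/\lambda$ is nonincreasing on $[0,\pi/2]$. At a zero of $y$ it is at most $1/d$. Hence $y\ge-d^{-1/2}$ on this interval.

(iii) Let $h\in\{\ell-1,\ell\}$ be even and put $\psi(x,y):=\|T_{h/2}(x,\cdot)-T_{h/2}(y,\cdot)\|_2$. Then $\psi^2=2(u_h-T_h(x,y))$ is nondecreasing in the distance. If $y$ has density $T_2(x,\cdot)$, then $\Ee\psi^2=2(u_h-u_{h+2})=O(D^{-3})u_h$ by~\eqref{eq:convex}. Also $\dist(x,y)\ge r/10$ with probability at least $1/2$, by~\eqref{eq:caps}. So $\psi=O(D^{-3/2})\sqrt{u_h}$ at distance $r/10$. By the triangle inequality, $\psi=o(\sqrt{u_h})$ up to distance $(D+1)r$, and there $T_h\ge u_h/2\ge u_\ell/2$. If $\ell$ is odd, average over one more step.

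(iv) If $(k+1)s+4\ge\ell/2$, the left side is at most $n\le2^s$. Otherwise $h_1\ge k$. Round each $h_j\ge k$ down to an even number and apply the first part of~\eqref{eq:convex} repeatedly. This bounds the left side by $u_H$ for some even $H\ge\ell-4-(k+1)s\ge\ell/2$. The second part gives $u_H\le n^{O(s/\ell)}u_\ell\le2^su_\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poor}]
Let $m$ be a large constant. Call $x,y$ \emph{close} if $\sigma(B(x)\cap B(y))\ge p/m$, that is, if $T_2(x,y)\ge1/(mp)$. Since $\int T_2(x,y)^2d\sigma(y)=u_4$, the points close to $x$ have measure at most $m^2p^2u_4=o(p)$. So w.h.p.\ each vertex is close to $o(D)$ vertices.

It now suffices to exclude $m$ poor vertices, no two of them close, from the sets in question. The caps of such vertices have a union of measure at least $mp/2$, which contains at most $\gamma m|U|p+m$ points of $U$. For large $m$ this has probability at most $n^{-2}$, given the positions of these and boundedly many other points. The chosen subsets contain $nD^{O(1)}$ tuples of $m$ vertices. A tuple in an $R$-ball lies in a tree of bounded size in $G^+$, and the expected number of such trees is also $nD^{O(1)}$.
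\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Choose a constant $k\ge2a$ with $pu_{2k}\le D^{-a-8}$, and put $\theta:=D^{2k-a-1}$. As long as some vertex lies on at least $\theta$ cycles of length $2k$ in the remaining graph, pick such a vertex, choose one of these cycles uniformly at random, and delete its vertices. Let $Z$ be the set of deleted vertices.

A given cycle can be chosen only on the first occasion on which one of its vertices is picked. So any $t$ given disjoint cycles are all chosen with probability at most $\theta^{-t}$. Put $t:=\lceil2\ln n/\ln D\rceil$. If a 2-ball meets $t$ chosen cycles, then these cycles and $j\le t+1$ further vertices are joined in a tree-like manner by $t+j-1$ edges of $G^+$. Fewer than $D$ vertices are involved, so there are at most $D^{4t}$ patterns for these edges. A given sequence of $2k$ points forms a cycle with probability $p^{2k}u_{2k}$, and by rotation invariance each joining edge contributes a factor $10p$. Thus some 2-ball meets $t$ chosen cycles with probability at most
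\[
\theta^{-t}\sum_{j=0}^{t+1}D^{4t}n^{2kt+j}(p^{2k}u_{2k})^t(10p)^{t+j-1}\le n\big(D^{2k+6}pu_{2k}/\theta\big)^t\le nD^{-t}=o(1).
\]
So w.h.p.\ $Z$ is $(2,2kt)$-thin, and $2kt=o(D)$.

We use the supersaturation theorem of Simonovits (see~\cite{MS} for a proof): for each $k\geq2$ there is $C$ such that a graph with $N$ vertices and $e\ge CN^{1+1/k}$ edges has at least $(e/N)^{2k}/C$ cycles of length $2k$. A set of $N\le D^a$ vertices outside $Z$ contains at most $D^{2k-1}$ such cycles, and $N^{1/k}\le\sqrt D$. So it spans at most $D^{1-3c}N$ edges, where $c:=1/(9k)$.

Now put $R:=\lceil a/c\rceil$, and suppose that an $(R,D^a)$-thin set $Y$ outside $Z$ spans more than $D^{1-c}|Y|$ edges. Pass to a subgraph of minimum degree at least $D^{1-c}$, and let $Y_i$ be the ball of radius $i$ about a fixed vertex in this subgraph. As $|Y_R|\le D^a$, some $i<R$ has $|Y_{i+1}|\le D^c|Y_i|$. Then $Y_{i+1}$ spans at least $\frac12D^{1-2c}|Y_{i+1}|$ edges, a contradiction.
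\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:brooms}]
Take $c,R',Z$ from Lemma~\ref{lem:sparse} with exponent $2a+3$. Put $h:=\lceil2a/c\rceil+1$, $R:=R'+h+1$ and $w:=\lceil D^{c/2}\rceil$, so that $D^a\le w^{h-1}\le D^{a+1}$. By the local lemma, we can split $C\setminus Z$ into $h$ parts so that every vertex of $X\cup C$ has $\Omega(D)$ neighbours in each part. Indeed, under a random split each bad event has probability $e^{-\Omega(D)}$ and depends on $O(D^2)$ others.

We grow all trees level by level, with $X$ as level 0 and with level $i$ in the $i$th part. Each vertex needs $q$ private children at level 0 and $w$ at later levels. For a subset $S$ of the current level, the union of $S$ and its neighbourhood in the next part is $(R',D^{2a+3})$-thin and spans $\Omega(D|S|)$ edges. By Lemma~\ref{lem:sparse}, this neighbourhood has size $\omega(1)|S|$ at level 0, and size $\Omega(D^c|S|)$ at later levels, which avoid $Z$. Hall's theorem provides the children.
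\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
For $J\subseteq I$, let $M_J$ be the largest number of disjoint subsets of $U$ each of which is the interior of a path of length $\ell$ from $S_i$ to $S_i'$ for some $i\in J$. A theorem of Aharoni and Haxell~\cite{AH} says that $j$-uniform hypergraphs $H_i$ have pairwise disjoint representative edges if, for every nonempty $J$, the union $\bigcup_{i\in J}H_i$ has a matching of size greater than $j(|J|-1)$. So it suffices to show that w.h.p.\ $M_J\ge\ell|J|$ for all $J$.

Moving one point of $U$ changes $M_J$ by at most one, and $M_J\ge t$ can be certified by $\ell t$ points. Talagrand's inequality (see~\cite[Section 2.5]{JLR}) therefore gives $\Pee[M_J\le\frac12\Ee M_J]\le2e^{-\Omega(\Ee M_J/\ell)}$ when $\Ee M_J\gg\ell$. By a union bound over $J$, it is enough to prove that
\begin{equation}\label{eq:EM}
\Ee M_J=\Omega(D^{14}|J|).
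\end{equation}

Put $m:=|U|$ and $N:=\lceil D^{30}\rceil$. Call $y\in S^d$ \emph{crowded} if some cap $B(y,s)$ with $s\ge r$ contains more than $30n\sigma(B(y,s))$ points of $V\setminus U$. Considering caps of measure $2^jp$, we see that a fixed $y$ is crowded with probability at most $n^{-20}$. We condition on $V\setminus U$ and on the sets $S_i,S_i'$, and may assume that the crowded points have measure at most $n^{-10}$. If $y$ is not crowded and $\psi\ge0$ is a nonincreasing function of the distance from $y$, then
\begin{equation}\label{eq:crowded}
\sum_{v\in V\setminus U}\psi(v)\le30n\Big(\int\psi\,d\sigma+p\psi(y)\Big).
\end{equation}

\step{Bridges.}
Choose $v\in S_i$ and $v'\in S_i'$ uniformly. Let $x=(x_1,\dots,x_{\ell-1})$ be the interior of the walk from $v$, conditioned to be at $v'$ after $\ell$ steps, and let $\phi_i$ be the density of $x$. Fix an even $k$ with $pu_k\le\ell^{-3}$. Put $\kappa_h:=T_h$ for $h<k$ and $\kappa_h:=u_k$ for $h\ge k$. Call $x$ \emph{nice} if none of its entries is crowded and
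\begin{equation}\label{eq:nice}
\sum_{j'\ne j}\sum_{h=1}^{\ell}\kappa_h(x_j,x_{j'})\le m/4\qquad\text{for every }j.
\end{equation}

We check that $x$ is nice with probability $1-o(1)$. By Lemma~\ref{lem:kernel}(iii) each entry has density at most $2/p^2$, so crowded entries are unlikely. In~\eqref{eq:nice}, the terms with $h\ge k$, and those with $|j-j'|\notin[k,\ell-k]$, contribute $O(1/p)=o(m)$. For any other term, with $g:=|j-j'|$, bounding $T_g$ by $u_g$ and using Lemma~\ref{lem:kernel}(iii),(iv) gives
\[
\Ee[T_h(x_j,x_{j'})\mid v,v']\le\frac{u_gT_{\ell-g+h}(v,v')}{T_\ell(v,v')}\le\frac{2u_gu_{\ell-g+h}}{u_\ell}\le8u_k.
\]
The sum of all these terms, over all $j$, has expectation $O(\ell^2u_k)=o(m)$. So Markov's inequality applies.

\step{The second moment.}
Put $\phi:=\sum_{i\in J}\phi_i$. Give each sequence $x$ of $\ell-1$ distinct points of $U$ the weight $w_x:=\phi(x)/(m)_{\ell-1}$ if it is nice, and weight 0 otherwise. Here $(m)_j$ is the falling factorial. Let $\Sigma:=\sum_xw_x$, and let $\Delta$ be the sum of $w_xw_{x'}$ over ordered pairs that share a point, including $x=x'$. The Motzkin--Straus form of Tur\'an's theorem gives $\Sigma^2\le M_J\Delta$. By Cauchy--Schwarz, $\Ee M_J\ge(\Ee\Sigma)^2/\Ee\Delta$. As $\Ee\Sigma\ge|J|/2$, the bound~\eqref{eq:EM} will follow from $\Ee\Delta=O(|J|\ell^4/N)$.

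Classify the pairs by their common points $y=(y_1,\dots,y_s)$, listed in the order of $x'$, and by the gaps $g=(g_0,\dots,g_s)$ into which their positions in $x'$ divide $\ell$. Let $\phi^g$ be the marginal of $\phi$ at these positions. Since $(m)_s\ge m^s/2$,
\begin{equation}\label{eq:Delta}
\Ee\Delta\le2|J|\sup_{x\text{ nice}}\sum_{s\ge1}m^{-s}\sum_{y,g}\phi^g(y),
\end{equation}
where $y$ runs over sequences of $s$ distinct entries of $x$. By Lemma~\ref{lem:kernel}(iii),
\[
\phi^g(y)\le\frac2{u_\ell}\prod_{j=1}^{s-1}T_{g_j}(y_j,y_{j+1})\cdot\frac1{N^2}\sum_{i\in J}\sum_{v\in S_i,\,v'\in S_i'}T_{g_0}(v,y_1)T_{g_s}(v',y_s).
\]
Comparing $\dist(v,y_1)$ with $\dist(v',y_s)$, we see that the last summand is at most
\[
T_{g_0}(v,y_1)T_{g_s}(v,y_1)+T_{g_0}(v',y_s)T_{g_s}(v',y_s).
\]
The sets $S_i,S_i'$ are disjoint. So by~\eqref{eq:crowded} the sum over $i,v,v'$, divided by $N^2$, is at most
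\[
\frac{60n}N\big(u_{g_0+g_s}+pu_{g_0}u_{g_s}\big)\le\frac{120n}Nu_{g_*},\qquad g_*:=\max(1,g_0+g_s-4).
\]
Here we used~\eqref{eq:convex} with $k=2$, after rounding down to even indices, and $pu_1=pu_2=1$.

Now apply Lemma~\ref{lem:kernel}(iv) to $g_*,g_1,\dots,g_{s-1}$. If $g_*$ is the largest of these numbers, we get
\[
\phi^g(y)\le\frac{240n}N\,2^s\prod_{j=1}^{s-1}\kappa_{g_j}(y_j,y_{j+1}).
\]
Otherwise we get the same bound with one factor of the product replaced by $1/p$.

In~\eqref{eq:Delta} there are at most $\ell^2$ choices of $(y_1,g_0)$, and $s$ choices of which factor, if any, is replaced. We then sum successively over the pairs $(y_{j+1},g_j)$, using one factor $1/m$ each time. An ordinary factor contributes at most $1/4$ by~\eqref{eq:nice}, and the replaced factor at most $\ell^2/(mp)\le\ell^2$. Hence $\Ee\Delta=O(|J|\ell^4/N)\sum_ss2^{-s}$, as required.
\end{proof}

For Lemma~\ref{lem:forest} we need expansion for sets of unrestricted size. This fails in general, as the vertices in a hemisphere show. However, $T$ is almost positive semidefinite, and this forces sets that span few edges to expand.

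\begin{lemma}\label{lem:expand}
Let $U$ be a class. There is a constant $\eta>0$ such that the following holds w.h.p. Let $S\subseteq V$ contain no $U$-poor vertex, and let every $S'\subseteq S$ span at most $\eta D|S'|$ edges. For $s\in S$, let $Y_s$ consist of all but at most $\eta D$ of the neighbours of $s$ in $U$. Then $|\bigcup_{s\in S}Y_s|\ge4|S|$.
\end{lemma}

\begin{proof}
Put $\delta:=\gamma\eps/1000$ and $\eta:=\delta^2$. For a set $S_0$ of vertices let
\[
E:=\bigcup_{s\in S_0}B(s),\qquad E^*:=\{x\notin E:\sigma(B(x)\setminus E)<\delta p\}.
\]
Apply Lemma~\ref{lem:kernel}(ii) to $f=1_{E^*}-4\delta1_E$. As $d^{-1/2}\le\delta$ for large $n$, it gives
\[
-\delta\big(\sigma(E^*)+16\delta^2\sigma(E)\big)\le\delta\sigma(E^*)-8\delta(1-\delta)\sigma(E^*)+16\delta^2\sigma(E).
\]
Hence $\sigma(E^*)\le16\delta\sigma(E)$. It follows that w.h.p., for every connected set $\Gamma$ of vertices and every $S_0\subseteq\Gamma$,
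\begin{equation}\label{eq:conc}
|U\cap E|\ge\tfrac\eps2n\sigma(E)-\sqrt D|\Gamma|-D^2,\qquad|V\cap E^*|\le32\delta n\sigma(E)+\sqrt D|\Gamma|+D^2.
\end{equation}
Indeed, the expected number of pairs $(\Gamma,S_0)$ with $|\Gamma|=g$ is at most $n(2eD)^g$. Given the points of $\Gamma$, the inequalities fail with probability $e^{-\Omega(g\sqrt D+D^2)}$.

Let $S$ be a minimal counterexample and $Y:=\bigcup_{s\in S}Y_s$. By minimality, $S$ is connected under the relation $Y_s\cap Y_{s'}\ne\emptyset$. The set $S\cup Y$ has fewer than $5|S|$ vertices and spans at least $\beta D|S|/2$ edges, so $|S|>D^3$ by Lemma~\ref{lem:sparse}.

Let $S'$ consist of the vertices of $S$ with at most $4\eta D$ neighbours in $S$, so that $|S'|\ge|S|/2$. Build $S_0\subseteq S'$ greedily, adding a vertex whenever its cap increases $\sigma(E)$ by at least $\delta p$. At the end, $S'\subseteq E\cup E^*$ and $\eta D|S_0|\le\delta n\sigma(E)$. Let $S_1\subseteq S$ be maximal such that the sets $Y_s$, $s\in S_1$, are disjoint. Then $|S_1|\le4|S|/(\beta D)$, and every vertex of $S$ is within two steps of $S_1$. Hence $S_0\cup S_1$ lies in a connected set $\Gamma$ of size at most $6(|S_0|+|S_1|)$.

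The first inequality in~\eqref{eq:conc} gives
\[
4|S|>|Y|\ge|U\cap E|-(\eta D+1)|S_0|\ge\tfrac\eps3n\sigma(E)-o(|S|),
\]
so $n\sigma(E)\le13|S|/\eps$. The second gives
\[
|S|/2\le|S'\cap E|+|V\cap E^*|\le(4\eta D+1)|S_0|+32\delta n\sigma(E)+o(|S|)\le37\delta n\sigma(E)+o(|S|).
\]
These bounds are incompatible by the choice of $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Put $L:=\lceil D^{b+2}\rceil$. A spanning subgraph $F$ of $G[C]$ is \emph{admissible} if it has maximum degree at most two and no cycle of length at most $L$. For $X\subseteq V$, let $f(X)$ be the minimum of $\sum_{v\in C\setminus X}(2-\deg_Fv)$ over admissible $F$. We show that w.h.p., for every $X$,
\begin{equation}\label{eq:boost}
\text{at least $Lf(X)$ vertices $v$ satisfy $f(X\cup\{v\})<f(X)$.}
\end{equation}

This implies the lemma. Add the first half of the sample to $X=\emptyset$, one vertex at a time. The final value of $f$ has expectation at most $2n(1-L/n)^{n/D^b}=o(1)$. So w.h.p.\ there is an admissible $F$ in which all vertices of degree less than two lie in $\Theta$. Each cycle of $F$ misses the second half of the sample with probability at most $e^{-D^2}$. From each cycle we delete one edge at a sampled vertex.

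To prove~\eqref{eq:boost}, fix $X$ with $f(X)>0$. Call an admissible graph \emph{optimal} if it attains $f(X)$, and call a vertex \emph{loose} in it if it lies outside $X$ and has degree less than two. Fix an optimal $F$. Let $S_0$ be its set of loose vertices, so that $|S_0|\ge f(X)/2$.

For $j\le j_0:=\lceil\log_2(2L)\rceil$ we construct a set $S_j$ with $|S_j|\ge2^j|S_0|$. Each $x\in S_j$ will come with an optimal graph $F_x$ in which $x$ is loose, and with a set $\Pi_x\ni x$ of $2j+1$ vertices that contains both endpoints of every edge of $F_x\triangle F$. Every vertex of $S_{j_0}$ is then as in~\eqref{eq:boost}, and $|S_{j_0}|\ge Lf(X)$. We start with $F_x=F$ and $\Pi_x=\{x\}$ for $x\in S_0$.

\step{Rotations.}
For $x\in S_j$, let $Y_x$ consist of the neighbours of $x$ in $U\cap C$, except for the vertices of $\Pi_x$, their $F$-neighbours, and the other end of the path of $x$ in $F_x$. This omits $o(D)$ neighbours of $x$ in $U$.

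Every $w\in Y_x$ has degree two in $F_x$, since otherwise adding $xw$ would contradict optimality. Add $xw$ and delete an edge $wx'$ of $F_x$, choosing the one towards $x$ if $w$ lies on the path of $x$. No cycle is created. By optimality $x'\notin X$, so the new graph is optimal and $x'$ is loose in it. Note that $wx'\in F$ and $x'\notin\Pi_x$. We associate with $x'$ the new graph and the set $\Pi_x\cup\{w,x'\}$.

We show below that every $S\subseteq S_j$ spans $o(D)|S|$ edges. Lemma~\ref{lem:expand} and Hall's theorem then give each $x\in S_j$ four private vertices $w\in Y_x$. Each resulting $x'$ arises from at most two vertices $w$. Keeping one outcome for each $x'$ defines $S_{j+1}$, and $|S_{j+1}|\ge2|S_j|$.

\step{The set $S_j$ is sparse.}
At each earlier level, a given vertex was used at most once as $w$ and once as $x'$, and each outcome had at most four successors. So each vertex lies in $\Pi_x$ for at most $4^{j+1}=O(L^2)$ vertices $x\in S_j$.

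Suppose that $x,y\in S_j$ are adjacent, but that $\Pi_x$ and $\Pi_y$ are more than $L$ steps apart in $F$. Make both sets of changes to $F$ and add the edge $xy$. In the resulting graph, a cycle that misses $\Pi_y$ or $\Pi_x$ is a cycle of $F_x$ or $F_y$. A cycle that meets both contains a path between them consisting of edges of $F$, so it is longer than $L$. The new graph is therefore admissible, which contradicts optimality. So adjacent vertices $x,y\in S_j$ have $\Pi_x$ and $\Pi_y$ within $L$ steps in $F$.

Cut each component of $F$ with at least $L$ vertices into segments of between $L$ and $2L$ vertices, and let each smaller component be one segment. For a segment $I$, let $S^I$ consist of those $x\in S_j$ for which $\Pi_x$ is within $L$ steps of $I$ in $F$. Then $|S^I|=O(L^3)$, each $x$ lies in at most $3(2j+1)$ of these sets, and each edge of $G[S_j]$ lies inside one of them. Take $c$ and $Z$ from Lemma~\ref{lem:sparse} with $a=3b+7$. Any $S\subseteq S_j$ spans $o(D)|S|$ edges that meet $Z$, and at most
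\[
\sum_ID^{1-c}|S\cap S^I|\le3(2j+1)D^{1-c}|S|=o(D)|S|
\]
other edges, since $j=O(\ln D)$. This completes the construction, and with it the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

We have shown that vertices of degree less than two are the last obstacle to a Hamilton cycle on spheres of all dimensions $d\ge2$. The circle must be excluded: there connectivity needs about twice the edge probability at which the minimum degree reaches two (see the discussion in~\cite{Hu}).

In a cube of fixed dimension, $k$ edge-disjoint Hamilton cycles appear w.h.p.\ as soon as the minimum degree is $2k$~\cite{MPW}. It would be interesting to know whether this too is independent of the dimension.

\begin{question}
For fixed $k$, does $G_d(n,r)$ w.h.p.\ have $k$ edge-disjoint Hamilton cycles as soon as it has minimum degree $2k$, uniformly in $d\ge2$?
\end{question}

Our proof uses the symmetry of the sphere in the monotonicity of $T_h$ and in Lemma~\ref{lem:kernel}(ii). The latter has no analogue on the torus with the $l_\infty$-norm, where for small radii the least eigenvalue of the walk stays bounded away from zero as the dimension grows.

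\begin{question}
Does Theorem~\ref{thm:main} hold on the $d$-dimensional torus with the $l_\infty$-norm?
\end{question}

\begin{thebibliography}{99}\small
\bibitem{AH} R. Aharoni and P. Haxell. Hall's theorem for hypergraphs. \emph{J. Graph Theory} 35 (2000), 83--88.
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi. First occurrence of Hamilton cycles in random graphs. \emph{North-Holland Math. Stud.} 115 (1985), 173--178.
\bibitem{BBKMW} J. Balogh, B. Bollob\'as, M. Krivelevich, T. M\"uller and M. Walters. Hamilton cycles in random geometric graphs. \emph{Ann. Appl. Probab.} 21 (2011), 1053--1072.
\bibitem{BB} K. Bangachev and G. Bresler. Sandwiching random geometric graphs and Erd\H os--R\'enyi with applications: sharp thresholds, robust testing, and enumeration. arXiv:2408.00995.
\bibitem{Bol} B. Bollob\'as. The evolution of sparse graphs. In \emph{Graph Theory and Combinatorics}, Academic Press, 1984, 35--57.
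\bibitem{CDGHMM} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel and A. M\"uyesser. New bounds for linear arboricity and related problems. Preprint, 2025.
\bibitem{DF} R. David and U. Feige. Connectivity of random high dimensional geometric graphs. In \emph{Proc. APPROX--RANDOM}, 2013.
\bibitem{DGLU} L. Devroye, A. Gy\"orgy, G. Lugosi and F. Udina. High-dimensional random geometric graphs and their clique number. \emph{Electron. J. Probab.} 16 (2011), 2481--2508.
\bibitem{DMP} J. D\'iaz, D. Mitsche and X. P\'erez. Sharp threshold for Hamiltonicity of random geometric graphs. \emph{SIAM J. Discrete Math.} 21 (2007), 57--65.
\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov. Hamiltonicity of expanders: optimal bounds and applications. arXiv:2402.06603.
\bibitem{Hu} W. Hu. Dimension-uniform connectivity laws and hitting times for spherical random geometric graphs. arXiv:2611.30377.
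\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{KW} D. Kleitman and K. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41 (1982), 167--172.
\bibitem{KS} J. Koml\'os and E. Szemer\'edi. Limit distribution for the existence of Hamiltonian cycles in a random graph. \emph{Discrete Math.} 43 (1983), 55--63.
\bibitem{KM} M. Krivelevich and T. M\"uller. Hamiltonicity of the random geometric graph. arXiv:0906.0071.
\bibitem{LMSY} S. Liu, S. Mohanty, T. Schramm and E. Yang. Testing thresholds for high-dimensional sparse random geometric graphs. arXiv:2111.11316.
\bibitem{Mon} R. Montgomery. Spanning trees in random graphs. \emph{Adv. Math.} 356 (2019), 106793.
\bibitem{MS} R. Morris and D. Saxton. The number of $C_{2\ell}$-free graphs. \emph{Adv. Math.} 298 (2016), 534--580.
\bibitem{MPW} T. M\"uller, X. P\'erez-Gim\'enez and N. Wormald. Disjoint Hamilton cycles in the random geometric graph. \emph{J. Graph Theory} 68 (2011), 299--322.
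\bibitem{Pen} M. Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.
\bibitem{Per} W. Perkins. Searching for (sharp) thresholds in random structures: where are we now? arXiv:2401.01800.
\bibitem{Posa} L. P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.} 14 (1976), 359--364.
\bibitem{Sek} M. Sekanina. On an ordering of the set of vertices of a connected graph. \emph{Publ. Fac. Sci. Univ. Brno} 412 (1960), 137--142.
\end{thebibliography}

\end{document}
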